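\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,array}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage{hyperref}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\l}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\U}{{\rm U}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The lengths of unrefinable chains in compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness, Liebeck and Shalev found the largest and smallest lengths of an unrefinable chain of connected subgroups in a compact simple Lie group. For an arbitrary compact connected Lie group $G$ they determined the largest, and gave bounds on the smallest, which is called the depth of $G$. We obtain an exact formula for the depth, in terms of a directed graph on the simple types. We then determine all the lengths that occur: they form an interval, from which one point is missing when $G'$ belongs to a specified family of classical groups. Our formula involves a minimization, and we show that this cannot be replaced by an efficient rule unless ${\rm P}={\rm NP}$. We also find the depth of every connected complex linear algebraic group.
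\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The \emph{length} and \emph{depth} of a finite group are the largest and smallest numbers of steps needed to descend to the identity through maximal subgroups. Iwasawa \cite{Iw} proved that they agree precisely for supersolvable groups, and both have since been studied for many families (see \cite{BLSfin,CST}, for example). Burness, Liebeck and Shalev introduced analogous invariants for algebraic groups \cite{BLSalg} and compact Lie groups \cite{BLS}, and Sercombe \cite{Ser} went on to treat real algebraic groups. Maximal chains of subalgebras of Lie algebras had been considered earlier by Towers \cite{Tow}.

Let $G$ be a compact connected Lie group. All subgroups will be closed. A chain
\[
G=G_0>G_1>\cdots>G_k=1
\]
of connected subgroups is \emph{unrefinable} if no connected subgroup can be inserted in it, and its length is $k$. We write $\Lambda(G)$ for the set of lengths of all such chains, so that the length and depth of $G$ are
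\[
l(G)=\max\Lambda(G),\qquad \l(G)=\min\Lambda(G).
\]
The set $\Lambda(G)$ is unchanged on passing to a finite cover. We therefore identify locally isomorphic groups and write
\begin{equation}\label{e:G}
G=T_z\times S_1\times\cdots\times S_t,
\end{equation}
where $T_z$ is a torus of dimension $z$ and the $S_i$ are simple. Let $\Sigma(G)$ be the set of types that occur among the $S_i$, and put $m=|\Sigma(G)|$. We use both the classical and the Lie notation for types, so $\SU_{r+1}=A_r$, $\Sp_{2r}=C_r$, $\SO_5=C_2$, and so on.

By \cite[Theorems 1 and 2]{BLS}, we have $l(G)=z+\sum_i l(S_i)$, where
\begin{equation}\label{e:len}
l(\SU_n)=2n-2,\qquad l(\Sp_n)=\tfrac32n-1,\qquad l(\SO_n)=n+\lfloor n/4\rfloor-1,
\end{equation}
and $G_2,F_4,E_6,E_7,E_8$ have lengths $5,11,13,17,20$. The depth of a simple group $S$ is given by \cite[Theorem 6]{BLS}:
\begin{equation}\label{e:dep}
\l(S)=\left\{\begin{array}{ll}
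2 & \mbox{if $S=A_1$}\\
4 & \mbox{if $S=A_r$ ($r\geqs3$, $r\ne6$), $B_3$, $D_r$ ($r \geqs 4$) or $E_6$}\\
5 & \mbox{if $S=A_6$}\\
3 & \mbox{otherwise.}
\end{array}\right.
\end{equation}
Depth is not additive, and its value for general $G$ is left undetermined in \cite{BLS}. Theorem 7 of that paper settles the case $m=1$ and gives the bounds
\begin{equation}\label{e:old}
z+t+m\leqs\l(G)\leqs z+t+\sum_{S\in\Sigma(G)}(\l(S)-1).
\end{equation}
Sercombe \cite{Ser} added the lower bound $z+t-1+\max_i\l(S_i)$. In this paper we determine $\l(G)$, and indeed the whole of $\Lambda(G)$, for every $G$.

Define a directed graph $\Gamma$ as follows. Its vertices are the simple types, together with one further vertex, the unitary group $\U_6=A_5T_1$. For simple $S$ and $H$ there is an arrow $S\to H$ if $S$ has a maximal connected subgroup of type $H$, and there are two further arrows
\[
A_6\to\U_6\to A_5.
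\]
The arrows are known from the work of Dynkin; we list them in Section \ref{s:sub}. Call a finite set $X$ of vertices \emph{rooted} if each member of $X$ other than $A_1$ has an arrow to a member of $X$, and let
\[
\s(G)=\min\{|X| \,:\, \mbox{$X$ is rooted and $\Sigma(G)\subseteq X$}\}.
\]
For nonabelian $G$, this is the number of vertices in a smallest directed Steiner tree joining $\Sigma(G)$ to $A_1$.

\begin{theorem}\label{t:depth}
Let $G$ be a compact connected Lie group, as in \eqref{e:G}. Then
\[
\l(G)=z+t+\s(G).
\]
\end{theorem}

For example, $\SU_9\times\SO_{10}$ has depth $6$, a smallest rooted set being $\{A_8,D_5,B_4,A_1\}$, whereas \eqref{e:old} only places the depth between $4$ and $8$. In general the upper bound in \eqref{e:old} can be as large as $z+t+3m+1$, and we can now replace this by the optimal bound.

\begin{corol}\label{c:bounds}
Let $G$ be a nonabelian compact connected Lie group.
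\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If every $S_i$ has depth at most $3$, then $\l(G)=z+t+|\Sigma(G)\cup\{A_1\}|$.
\item[{\rm (ii)}] We have $z+t+m\leqs\l(G)\leqs z+t+2m+2$, and for each $m\geqs1$ both bounds are attained.
\end{itemize}
\end{corol}

Next we consider the lengths between the two extremes. We write $[a,b]$ for the set of integers $k$ with $a\leqs k\leqs b$. Let us say that a compact simple group $S$ is \emph{deficient} if one of the following holds:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(D1)] $S=\Sp_n$ with $n\geqs8$, or $S=\SO_n$ with $n\geqs11$ odd, and no maximal connected subgroup of $S$ is simple of depth $3$.
\item[(D2)] $S=\SU_n$ with $n\geqs11$ odd, $\SO_n$ is deficient, and every simple maximal connected subgroup of $S$ is of type $\SO_n$ or $\SU_7$.
\end{itemize}

\begin{theorem}\label{t:all}
Let $G$ be a compact connected Lie group. Then
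\[
\Lambda(G)=\left\{\begin{array}{ll}
{[\l(G),l(G)]}\setminus\{\l(G)+1\} & \mbox{if $G'$ is simple and deficient}\\
{[\l(G),l(G)]} & \mbox{otherwise.}
\end{array}\right.
\]
For each $\epsilon>0$, the groups $\Sp_n$ ($n$ even), $\SO_n$ ($n$ odd) and $\SU_n$ ($n$ odd) are deficient for all but $O(x^{2/3+\epsilon})$ values of $n\leqs x$.
\end{theorem}

The deficient group of least dimension is $\Sp_8$, where $\Lambda(\Sp_8)=\{3,5,6,7,8,9,10,11\}$.

One would like to remove the minimization from Theorem \ref{t:depth} and have a closed formula, as there is for $l(G)$. Our next result shows that no formula which can be evaluated in polynomial time exists, unless ${\rm P}={\rm NP}$. Recall that the \emph{vertex cover number} $\tau(\Delta)$ of a finite graph $\Delta$ is the least size of a set of vertices meeting every edge. Here a group is specified by listing its simple factors, and all integers are written in binary.

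\begin{theorem}\label{t:np}
There is a polynomial time algorithm which, given a finite graph $\Delta$ with at least one edge, produces distinct even integers $N_1,\ldots,N_t\geqs 8$ such that
\[
\l(\SO_{N_1}\times\cdots\times\SO_{N_t})=2t+1+\tau(\Delta).
\]
The problem of deciding whether $\l(G)\leqs k$, given a compact semisimple Lie group $G$ and an integer $k$, is {\rm NP}-complete.
\end{theorem}

The main difficulty in the proof is to control all the simple groups which have an irreducible representation of degree $N_i$. We do this by restricting the prime divisors of $N_i$. For earlier work on degrees with few prime factors, see \cite{GGS}.

Finally, our method applies to complex algebraic groups, where the depth of the simple groups was found in \cite[Theorem 4]{BLSalg}. Let $G$ be a connected linear algebraic group over $\C$, with unipotent radical $R$ and Levi subgroup $\bar G$. Define $z$, $t$ and $\Sigma(G)$ using $\bar G$, and let $c(G)$ be the number of composition factors of the $\bar G$-module ${\rm Lie}(R)$. Define $\s_0(G)$ in the same way as $\s(G)$, but allowing only rooted sets that do not contain $\U_6$. If $G$ is solvable then $\l(G)=\dim G$ by \cite[Lemma 2.2]{BLSalg}, and the remaining groups are covered by the following result.

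\begin{theorem}\label{t:cx}
Let $G$ be a nonsolvable connected linear algebraic group over $\C$. Then
\[
\l(G)=c(G)+z+t+\s_0(G)+1.
\]
In particular, if $K$ is a nonabelian compact connected Lie group, then $\l(K(\C))-\l(K)$ is $1$ or $2$.
\end{theorem}

The difference is always $1$ for simple $K$, by \cite[Theorem 6]{BLS}. It is $2$ for $K=\SU_6\times\SU_7$.

Section \ref{s:sub} collects the facts we need about maximal connected subgroups. In Section \ref{s:prel} we establish some lemmas on chains in direct products and on degrees of representations, and the theorems are proved in Section \ref{s:proofs}. References to \cite{BLS} follow the numbering of the arXiv version.

\section{Maximal connected subgroups}\label{s:sub}

From now on, a \emph{maximal} subgroup is one that is maximal among proper connected subgroups. Thus
\begin{equation}\label{e:rec}
\Lambda(G)=\bigcup_{M}\,(1+\Lambda(M))
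\end{equation}
for $G\ne1$, where $M$ runs over the maximal subgroups of $G$. We begin with a standard lemma, which also underlies the proof of \eqref{e:old} in \cite{BLS}.

\begin{lem}\label{l:max}
Let $G$ be as in \eqref{e:G}. The maximal subgroups of $G$ are those obtained by one of the following operations, leaving the other factors unchanged:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (a)}] replace $T_z$ by a subtorus of codimension $1$;
\item[{\rm (b)}] replace a product $S\times S$ of two simple factors by a diagonal copy of $S$;
\item[{\rm (c)}] replace a simple factor $S$ by a maximal subgroup $K$ of $S$.
\end{itemize}
The same holds for connected reductive groups over $\C$.
\end{lem}

\begin{proof}
These subgroups are clearly maximal. Conversely, let $M$ be maximal. If $M$ contains $G'$, then (a) holds. Otherwise $(MT_z)'=M'\ne G'$, so $T_z\leqs M$ and we may assume that $z=0$. If $M$ projects onto a proper subgroup of some $S_i$, then (c) holds. If not, then $M$ is semisimple, and for each $i$ exactly one simple factor of $M$ projects nontrivially to $S_i$, and it projects onto $S_i$. As $M\ne G$, some simple factor of $M$ projects onto two of the $S_i$, and (b) holds.
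\end{proof}

The next two propositions are due to Borel and de Siebenthal \cite{BS} and Dynkin \cite{Dyn1,Dyn2}. They pass to compact groups by \cite[Corollary 2.2]{BLS}, which says that under complexification the maximal subgroups of a compact semisimple group correspond to the subgroups that are maximal among proper connected reductive subgroups. See also \cite[Propositions 2.3 and 2.4]{BLS}.

\begin{prop}\label{p:simple}
Let $S$ be a compact simple Lie group.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $S$ is classical, then each maximal subgroup of $S$ is either simple and irreducible on the natural module $\C^n$, or one of the following, where $n=ab$:
\[
\begin{array}{lll}\hline
S & \mbox{Reducible} & \mbox{Tensor product}\\ \hline
\SU_n & {\rm S}(\U_k\times\U_{n-k}) & \SU_a\otimes\SU_b\\
\Sp_n & \Sp_k\times\Sp_{n-k},\ \U_{n/2} & \Sp_a\otimes\SO_b\\
\SO_n & \SO_k\times\SO_{n-k},\ \U_{n/2} & \SO_a\otimes\SO_b,\ \Sp_a\otimes\Sp_b\\ \hline
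\end{array}
\]
The reducible subgroups listed are maximal. So are $\SO_n<\SU_n$, $\Sp_n<\SU_n$ $(n\geqs4)$, $\Sp_2\otimes\SO_3<\Sp_6$ and $\SO_3\otimes\SO_3<\SO_9$.
\item[{\rm (ii)}] If $S$ is exceptional, then its simple maximal subgroups are as follows:
\[
\begin{array}{ccccc}\hline
G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
A_2,A_1 \; & \; B_4,A_1 \; & \; F_4,C_4,G_2,A_2 \; & \; A_7,A_2,A_1 \; & \; D_8,A_8,C_2,A_1\\ \hline
\end{array}
\]
The subgroups $A_1^2<G_2$, $A_1^2<E_7$ and $D_6A_1<E_7$ are also maximal.
\end{itemize}
\end{prop}

\begin{prop}\label{p:dyn}
Let $V$ be a nontrivial irreducible complex representation of dimension $n$ of a compact simple group $H$. Let $S$ be $\SO_n$, $\Sp_n$ or $\SU_n$, according as $V$ is orthogonal, symplectic or not self-dual. Then the image of $H$ is either $S$ or a maximal subgroup of $S$, unless $(H,V)$ is among the four series and fourteen further cases in \cite[Table 1]{Dyn1}. If $H=B_r$ with $r\geqs5$, then in every such exception the highest weight is a multiple of the spin weight $\omega_r$.
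\end{prop}

Together these results describe $\Gamma$. We record three consequences. First, a maximal subgroup of a simple group $S$ is a torus only when $S=A_1$, since a maximal torus lies in a subgroup of semisimple rank $1$. Second, the maximal subgroups of $\SU_7$ are
\begin{equation}\label{e:su7}
\SO_7,\qquad \U_6,\qquad A_4A_1T_1,\qquad A_3A_2T_1
\end{equation}
(see the proof of \cite[Theorem 6]{BLS}). Third, dimension strictly decreases along arrows, so every nonempty rooted set contains $A_1$.

For a simple group $S$, put $\delta(S)=\l(S)-2$. Then $\delta(A_6)=3$, and $\delta(S)\leqs2$ in all other cases.

\begin{lem}\label{l:path}
For each simple type $S$ there is a path in $\Gamma$ from $S$ to $A_1$ which has $\delta(S)$ arrows and avoids $\U_6$. Hence any nonempty rooted set can be enlarged to a rooted set containing $S$ by adding at most $\delta(S)$ simple types.
\end{lem}

\begin{proof}
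The groups of depth $3$ have a maximal $A_1$, by the proof of \cite[Theorem 6]{BLS}. Each group of depth $4$ has an arrow to one of depth $3$:
\[
\begin{array}{c}
\SU_n\to\Sp_n \mbox{ ($n$ even)},\qquad \SU_n\to\SO_n \mbox{ ($n \ne 7$ odd)},\\[1mm]
B_3\to G_2,\qquad D_4\to A_2,\qquad D_r\to B_{r-1}\ (r\geqs5),\qquad E_6\to F_4.
\end{array}
\]
Finally, $A_6\to B_3$.
\end{proof}

\section{Chains and degrees: preliminary results}\label{s:prel}

\subsection{Chains in direct products}

Part (i) of the first lemma refines \cite[Lemma 3.2]{BLS}.

\begin{lem}\label{l:sum}
Let $G$, $H_1$ and $H_2$ be compact connected Lie groups.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $\Lambda(G)=z+\Lambda(G')$.
\item[{\rm (ii)}] If $k_i\in\Lambda(H_i)$ for $i=1,2$, then $k_1+k_2\in\Lambda(H_1\times H_2)$. If $H_1$ and $H_2$ are both nonabelian, then also $k_1+k_2-1\in\Lambda(H_1\times H_2)$.
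\end{itemize}
\end{lem}

\begin{proof}
For (i) we use induction on $\dim G$, and we may assume that $z>0$ and $G'\ne1$. By Lemma \ref{l:max}, the maximal subgroups of $G$ have the form $T_{z-1}\times G'$ or $T_z\times M$, with $M$ maximal in $G'$. By induction, their sets of lengths are $z-1+\Lambda(G')$ and $z+\Lambda(M)$. Now apply \eqref{e:rec} to $G$ and to $G'$.

The first assertion in (ii) follows by running the two chains one after the other. For the second, note that the last nonabelian term in the chain for $H_i$ has a torus as a maximal subgroup. It is therefore of the form $A_1\times T_{j_i}$, and by (i) it is followed by exactly $j_i+2$ steps. Running both chains as far as these terms, we reach $A_1^2\times T_{j_1+j_2}$. Using a diagonal $A_1$, we can finish in $j_1+j_2+3$ steps instead of $j_1+j_2+4$.
\end{proof}

\begin{rem}
Write ${\rm cd}(G)=l(G)-\l(G)$. For $t\geqs1$, Lemma \ref{l:sum} gives ${\rm cd}(G)\geqs t-1+\sum_i{\rm cd}(S_i)$. With \eqref{e:len} and \eqref{e:dep}, this shows that ${\rm cd}(G)=1$ if and only if $G'=\SU_3$ or $(\SU_2)^2$. The group $\SU_3\SU_2$, which is also listed in \cite[Theorem 9]{BLS}, should be omitted: it has length $6$ and depth $4$.
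\end{rem}

Put $\mu(G)=z+\sum_i\l(S_i)$. By Lemma \ref{l:sum} we have $\mu(G)\in\Lambda(G)$.

\begin{lem}\label{l:low}
For any compact connected Lie group $G$, we have $[\l(G),\mu(G)]\subseteq\Lambda(G)$.
\end{lem}

\begin{proof}
We use induction on $\dim G$. Let $M$ be a maximal subgroup with $\l(M)=\l(G)-1$, so that $[\l(G),\mu(M)+1]\subseteq\Lambda(G)$. In case (a) of Lemma \ref{l:max} we have $\mu(M)=\mu(G)-1$. In case (c) we have $\mu(K)\geqs\l(K)\geqs\l(S)-1$, so $\mu(M)\geqs\mu(G)-1$. The result follows in both cases.

In case (b), write $G=S^2\times H$, so $\mu(M)+1=\mu(H)+\l(S)+1$. Let $0\leqs j\leqs\delta(S)$. Move both copies of $S$ along the first $j$ arrows of the path in Lemma \ref{l:path}, then pass to a diagonal subgroup, and follow the rest of the path and $A_1>T_1>1$. This gives an unrefinable chain of $S^2$ of length
\[
2j+1+(\l(S)-j)=\l(S)+1+j.
\]
Also $2\l(S)\in\Lambda(S^2)$, so $[\l(S)+1,2\l(S)]\subseteq\Lambda(S^2)$. Adding $\mu(H)\in\Lambda(H)$, we obtain $[\mu(M)+1,\mu(G)]\subseteq\Lambda(G)$.
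\end{proof}

\subsection{Degrees of irreducible representations}

In this subsection $H$ is a simply connected compact simple Lie group of rank $r$, with Coxeter number $h$ and $d(H)$ positive roots. Let $\Phi$ be its system of coroots and let $\rho$ be the sum of the fundamental weights $\omega_1,\ldots,\omega_r$. If $V$ is irreducible with highest weight $\xi$, and $x=\xi+\rho$, then Weyl's formula reads
\begin{equation}\label{e:weyl}
\dim V=\prod_{\a\in\Phi^+}\frac{x(\a)}{\rho(\a)}.
\end{equation}
Every factor is at least $1$, and $\rho(\a)$ is the height of $\a$, which is less than $h$.

We will use the following facts from \cite{Lub} (see \cite[Table 3]{BLS}). For large $r$, every nontrivial irreducible representation other than the natural module and its dual has degree at least $r^2/2$. For $\SO_n$ with $n>14$, the degree is at least $n(n-1)/2$.

Let $\mathcal N$ be the set of integers $n$ such that some $H$ of rank at least $2$ has a nontrivial irreducible representation of degree $n$ whose image is not $\SU_n$, $\SO_n$ or $\Sp_n$.

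\begin{lem}\label{l:thin}
For each $\epsilon>0$, the set $\mathcal N$ has $O(x^{2/3+\epsilon})$ elements $n\leqs x$.
\end{lem}

\begin{proof}
Only $O(x^{1/2})$ groups $H$ contribute. By \cite[Corollary 3]{GLM}, all but finitely many $H$ have at most $x^{\epsilon}$ irreducible representations of degree at most $x$, for every $x\geqs1$. By \cite{LL}, each of the others has $O(x^{2/h+\epsilon})$ such representations, and $h\geqs3$.
\end{proof}

For a root system $\Theta$, let $D(\Theta)$ be the product of the heights of its positive roots. By a \emph{subsystem} of $\Phi$ we mean a subset that is closed under its own reflections.

\begin{lem}\label{l:D}
If $\Theta$ is a subsystem of $\Phi$, then $D(\Phi)/D(\Theta)$ is an integer, and it is at most $h^{|\Phi^+|-|\Theta^+|}$.
\end{lem}

\begin{proof}
Let $e_1\leqs\cdots\leqs e_r$ and $e_1'\leqs\cdots\leqs e_r'$ be the exponents of the Weyl groups of $\Phi$ and $\Theta$, both acting on the span of $\Phi$. The heights form the partition dual to the exponents \cite[\S3.20]{Hum}. So $D(\Phi)=\prod_i e_i!$ and $|\Phi^+|=\sum_i e_i$, and likewise for $\Theta$. The first $i$ basic invariants for $\Phi$ are algebraically independent, and they are polynomials in the basic invariants for $\Theta$ of degree at most $e_i+1$. Hence $e_i'\leqs e_i$ for all $i$. Since $e_i<h$, the result follows.
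\end{proof}

The next two lemmas will be applied to groups of small and large rank, respectively.

\begin{lem}\label{l:small}
Suppose that $H$ has an irreducible representation of degree $N=2^kp^j$, where $p$ is an odd prime. Assume that $p$ divides no nonzero integer of the form $2^ia\pm b$ with $1\leqs a,b\leqs h^2$ and $1\leqs 2^i\leqs hN$. Then $d(H)$ divides $j$.
\end{lem}

\begin{proof}
Let $x$ be as in \eqref{e:weyl}. If $p$ divides $x(\a)$ for all $\a\in\Phi$, then $x/p-\rho$ is the highest weight of a representation of degree $N/p^{d(H)}$. So by induction we may assume that the subsystem
\[
\Psi=\{\a\in\Phi \,:\, \mbox{$p$ divides $x(\a)$}\}
\]
is not equal to $\Phi$. If $\Psi$ is empty, then $j=0$ and we are done. Suppose it is nonempty.

Let $\Psi_1$ be an irreducible component of $\Psi$. Let $\Theta$ be the subsystem consisting of $\Psi_1$ and all the elements of $\Phi$ orthogonal to $\Psi_1$, and put $\Omega=\Phi\setminus\Theta$. Then $\Psi\subseteq\Theta$, and $\Omega$ is nonempty because $\Phi$ is irreducible. For $\a\in\Omega$, let $y(\a)$ be the odd part of $|x(\a)|$, which is coprime to $2p$. Weyl's formula for $\Theta$ shows that $D(\Theta)$ divides $\prod_{\a\in\Theta^+}x(\a)$. So by \eqref{e:weyl} and Lemma \ref{l:D}, the product $\prod_{\a\in\Omega^+}x(\a)$ divides $N\cdot D(\Phi)/D(\Theta)$, and therefore
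\begin{equation}\label{e:y}
\prod_{\a\in\Omega^+}y(\a)\leqs D(\Phi)/D(\Theta)\leqs h^{|\Omega^+|}.
\end{equation}

Form a graph on $\Omega$ by joining distinct $\a$ and $\b$ whenever $\b$ is the image of $\a$ under the reflection in some $\gamma\in\Psi_1$. In this case $x(\a)-x(\b)$ is a nonzero integer multiple of $x(\gamma)$, so it is nonzero and divisible by $p$. If $y(\a)$ and $y(\b)$ were both at most $h^2$, then this difference would have the form $\pm2^{i'}(2^ia\pm b)$ with $1\leqs a,b\leqs h^2$. Here $2^i\leqs hN$, since $|x(\a)|,|x(\b)|\leqs hN$ by \eqref{e:weyl}. This contradicts the assumption on $p$. So the $\a$ with $y(\a)\leqs h^2$ form an independent set.

The graph has no isolated vertices, by the definition of $\Omega$. Its components are the orbits of the Weyl group of $\Psi_1$, so each one is regular of positive degree. An independent set therefore contains at most half of the vertices. As $y(-\a)=y(\a)$, we deduce that $y(\a)>h^2$ for at least half of the $\a\in\Omega^+$. This contradicts \eqref{e:y}.
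\end{proof}

The first step in the next proof is a quantitative version of an argument in \cite[Section 2]{GLM}. All implied constants are absolute.

\begin{lem}\label{l:large}
Let $L\geqs5$ be an integer and assume $r>3L$. Then only $O(L^3)$ primes divide the degree of some irreducible representation of $H$ of degree at most $2^L$.
\end{lem}

\begin{proof}
Note that $H$ is classical. We may assume that $r\leqs2^L$, as otherwise only the trivial representation arises. Let $\xi=\sum_i a_i\omega_i$ be the highest weight of a representation $V$ with $\dim V\leqs2^L$.

If $a_i\ne0$, then $\dim V$ is at least the size of the Weyl orbit of $\omega_i$. This is $\binom{r+1}{i}\geqs2^{\min(i,r+1-i)}$ in type $A$, and it is at least $2^{i-1}$ in the other types. So $i\leqs L+1$, or $H=A_r$ and $i\geqs r+1-L$. For each $k\in[1,r]$, the simple coroots in a connected subdiagram of size $k$ containing node $i$ sum to a coroot of height $k$. Hence \eqref{e:weyl} gives
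\[
\dim V\geqs\prod_{k=1}^r\frac{a_i+k}{k}=\binom{a_i+r}{r}\geqs2^{\min(a_i,r)},
\]
and so $a_i\leqs L$.

Now use the standard coordinates, in which the coroots have the form $\pm\varepsilon_i\pm\varepsilon_j$, $\pm\varepsilon_i$ or $\pm2\varepsilon_i$. Let $I$ consist of the first $L+1$ indices, together with the last $L+1$ in type $A$, and let $J$ be the interval of remaining indices. After adding a constant to all coordinates in type $A$, we have $\xi_j=0$ for $j\in J$ and $\xi_i=O(L^2)$ for $i\in I$. Let $E$ be the set of positive integers within $CL^2$ of $0$, $r$ or $2r$, where $C$ is a sufficiently large absolute constant.

In \eqref{e:weyl}, the coroots involving only indices in $J$ contribute $1$, and those involving only indices in $I$ have numerators in $E$. The others fall into families, obtained by fixing $i\in I$ and the signs in $\pm\varepsilon_i\pm\varepsilon_j$ and letting $j$ run over $J$. The denominators in such a family form a run of consecutive integers, whose ends are within $O(L)$ of $0$, $r$ or $2r$. The numerators form the same run shifted by $\pm\xi_i$. After cancellation, all the remaining numerators lie in $E$.

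Thus every prime divisor of $\dim V$ divides a member of $E$. This set does not depend on $V$. It has $O(L^2)$ members, and each of them is at most $2^{O(L)}$ and so has $O(L)$ prime divisors.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

Throughout this section we write $\kappa(G)=z+t$. Operations (a) and (b) of Lemma \ref{l:max} reduce $\kappa$ by $1$ and preserve $\Sigma(G)$, while (c) increases $\kappa$ by $\kappa(K)-1$.

\subsection{Proof of Theorem \ref{t:depth}}\label{ss:depth}

We begin with the upper bound. We show by induction on $\dim G$ that
\[
\l(G)\leqs\kappa(G)+|X|
\]
for every rooted set $X$ containing $\Sigma(G)$. This is clear if $G=1$ or $A_1$. If $z>0$, or if two simple factors have the same type, then we apply (a) or (b) and use induction.

Otherwise, let $S\ne A_1$ be a simple factor of largest dimension, and choose an arrow $S\to H$ with $H\in X$. Let $M$ be the maximal subgroup of $G$ obtained by replacing $S$ with $H$, and put
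\[
X'=\{Y\in X \,:\, \dim Y\leqs\dim S,\ Y\ne S\}.
\]
This set is rooted, since arrows decrease dimension. If $H$ is simple, then $\Sigma(M)\subseteq X'$ and $\kappa(M)=\kappa(G)$, so
\[
\l(G)\leqs1+\kappa(G)+|X'|\leqs\kappa(G)+|X|.
\]
Now suppose $H=\U_6$, so $S=A_6$ and $A_5\in X'$. The only arrow into $\U_6$ comes from $A_6$, so $X'\setminus\{\U_6\}$ is rooted, and it contains $\Sigma(M)$. As $\kappa(M)=\kappa(G)+1$, we get
\[
\l(G)\leqs1+(\kappa(G)+1)+(|X|-2),
\]
as required.

For the lower bound, note that $\kappa+\s$ vanishes on the trivial group. So it suffices to show that $\kappa+\s$ falls by at most $1$ on passing from $G$ to a maximal subgroup $M$. This is clear in cases (a) and (b). In case (c), where $S$ is replaced by $K$, we must show that
\begin{equation}\label{e:key}
\s(G)\leqs\s(M)+\kappa(K).
\end{equation}
Let $X$ be a rooted set of size $\s(M)$ containing $\Sigma(M)$. Since $\Sigma(G)\subseteq\Sigma(M)\cup\{S\}$, it is enough to enlarge $X$ to a rooted set containing $S$ by adding at most $\kappa(K)$ vertices.

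If $S=A_1$, or if $K$ is simple, then $X\cup\{S\}$ is rooted. In the remaining cases $K$ is nonabelian and $\kappa(K)\geqs2$. In particular, $X$ is nonempty, so Lemma \ref{l:path} applies if $\delta(S)\leqs\kappa(K)$. This leaves only $S=A_6$ with $\kappa(K)=2$. Then $K=\U_6$ by \eqref{e:su7}, so $A_5\in X$ and $X\cup\{A_6,\U_6\}$ is rooted. This proves \eqref{e:key}, and the theorem follows.

\subsection{Proof of Corollary \ref{c:bounds}}

Every rooted set containing $\Sigma(G)$ contains $\Sigma(G)\cup\{A_1\}$, and under the hypothesis of (i) the latter set is itself rooted. This gives (i) and the lower bound in (ii), which is attained by $\Sp_2\times\Sp_4\times\cdots\times\Sp_{2m}$. By Lemma \ref{l:path},
\[
\s(G)\leqs1+\sum_{S\in\Sigma(G)}\delta(S)\leqs2m+2.
\]

To see that this is sharp, use Lemma \ref{l:thin} to choose distinct odd integers $n_1,\ldots,n_{m-1}\geqs11$ outside $\mathcal N$, and let $G=\SU_7\times\prod_i\SU_{n_i}$. The only arrow from $\SU_{n_i}$ goes to $\SO_{n_i}$. So a rooted set containing $\Sigma(G)$ contains the $2m-2$ vertices $\SU_{n_i}$ and $\SO_{n_i}$, each of dimension at least $55$. It also contains a path from $A_6$ to $A_1$. Such a path has at least $\s(A_6)=4$ vertices, each of dimension at most $48$. Hence $\s(G)=2m+2$.

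\subsection{Proof of Theorem \ref{t:all}}

We prove the formula for $\Lambda(G)$ by induction on $\dim G$. By Lemma \ref{l:sum}(i), we may assume that $G$ is semisimple and nontrivial.

First assume $t\geqs2$. By induction, no two consecutive integers between $\l(S_i)$ and $l(S_i)$ are missing from $\Lambda(S_i)$. So the sumset $Y=\sum_i\Lambda(S_i)$ contains $\mu(G)$ and $l(G)$, and misses no two consecutive integers between them. Both $Y$ and $Y-1$ are contained in $\Lambda(G)$ by Lemma \ref{l:sum}(ii), so $[\mu(G),l(G)]\subseteq\Lambda(G)$. Lemma \ref{l:low} now shows that $\Lambda(G)=[\l(G),l(G)]$.

For the rest of the proof, $G$ is simple. There is nothing to prove for $A_1$ and $A_2$, where $l(G)-\l(G)\leqs1$. For the other groups, Table \ref{tab:int} lists some maximal subgroups $M$, together with a subset of $1+\Lambda(M)$.

\begin{table}[ht]
\[
\begin{array}{llll}\hline
G & \mbox{Conditions} & M & \mbox{Subset of $1+\Lambda(M)$}\\ \hline
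\Sp_n & n=4,6 & A_1^2 & [4,5]\\
 & n\geqs6 & \Sp_2\times\Sp_{n-2} & [5,l(G)]\\[1mm]
\SO_n & n=7 & \SO_4\times\SO_3 & [5,7]\\
 & n\geqs8 & \SO_4\times\SO_{n-4} & [7,l(G)]\\
 & \mbox{$n\geqs8$ even, $n\ne10$} & \SO_3\times\SO_{n-3} & [5,6]\\
 & n=10 & \SO_5\times\SO_5 & [5,6]\\
 & \mbox{$n\geqs9$ odd} & \SO_{n-1} & [5,6]\\
 & n=9 & \SO_3\otimes\SO_3 & [4,5]\\[1mm]
\SU_n & n=4 & {\rm S}(\U_2\times\U_2) & [5,6]\\
 & n\geqs5,\ n\ne9 & {\rm S}(\U_2\times\U_{n-2}) & [7,l(G)]\\
 & n=9 & {\rm S}(\U_2\times\U_7) & [8,16]\\
 & n=9 & \SO_9 & [5,7]\\
 & \mbox{$n=5$, or $n\geqs6$ even} & \SO_n & [5,6]\\
 & \mbox{$n=7$, or $n\geqs11$ odd} & \SO_n & \{6\}\\[1mm]
G_2 & & A_1^2 & [4,5]\\
F_4 & & B_4 & [4,11]\\
E_6 & & F_4 & [4,12]\\
E_7 & & A_1^2,\ D_6A_1 & [4,5],\ [6,17]\\
E_8 & & C_2,\ D_8 & [4,6],\ [5,20]\\ \hline
\end{array}
\]
\caption{Lengths of unrefinable chains in simple groups}\label{tab:int}
\end{table}

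The entries are justified as follows. If $M$ is simple, we read them off from \eqref{e:len}, \eqref{e:dep} and the induction hypothesis. Otherwise $M$ has at least two simple factors, so $\Lambda(M)$ is an interval. Its upper end is given by \eqref{e:len} and additivity. Its lower end is bounded using $\l(\SO_5\times\SO_5)\leqs4$ and the inequality $\l(A_1\times H)\leqs\l(H)+1$ for nonabelian $H$, which is a case of Lemma \ref{l:sum}(ii). For instance, if $M=\SO_4\times\SO_{n-4}$, then $l(M)=l(\SO_n)-1$ and $\l(M)\leqs\l(\SO_{n-4})+2\leqs6$. Similarly, if $M={\rm S}(\U_2\times\U_{n-2})$, then $l(M)=2n-3$ and $\l(M)\leqs\l(\SU_{n-2})+2$.

Since $\l(G)$ and $l(G)$ lie in $\Lambda(G)$, the table shows that $\Lambda(G)$ contains all of $[\l(G),l(G)]$, with the possible exception of $\l(G)+1$ in the following two cases.

\vspace{2mm}
\noindent\emph{Case 1. $G=\Sp_n$ with $n\geqs8$, or $G=\SO_n$ with $n\geqs11$ odd.}
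Here $\l(G)=3$, and $4\in\Lambda(G)$ if and only if $3\in\Lambda(M)$ for some maximal subgroup $M$. Suppose $M$ is not simple. Then $M$ is nonabelian, and it has rank at least $3$ by Proposition \ref{p:simple}(i). By Theorem \ref{t:depth}, the only nonabelian nonsimple groups of depth at most $3$ are $A_1^2$ and $A_1T_1$, so $3\notin\Lambda(M)$. If $M$ is simple, then $3\in\Lambda(M)$ if and only if $\l(M)=3$, because $\Lambda(A_1)=\{2\}$. So $4\notin\Lambda(G)$ precisely when (D1) holds.

\vspace{2mm}
\noindent\emph{Case 2. $G=\SU_n$ with $n\geqs11$ odd.}
Here $\l(G)=4$, and $5\in\Lambda(G)$ if and only if $4\in\Lambda(M)$ for some maximal subgroup $M$. If $M$ is not simple, then it has a factor $\SU_k$ with $k\geqs5$, and Theorem \ref{t:depth} gives $\l(M)\geqs2+\s(\SU_k)\geqs5$. If $M=\SO_n$, then by Case 1 we have $4\in\Lambda(M)$ if and only if $M$ is not deficient. Any other $M$ is simple and irreducible, and it does not lie in a conjugate of $\SO_n$. As $n$ is odd, its representation on $\C^n$ is not self-dual, so $M$ is of type $A_r$ ($r\geqs2$), $D_r$ or $E_6$. We have $\Lambda(A_2)=\{3,4\}$ and $\l(A_6)=5$, and all the other groups in this list have depth $4$. So $5\notin\Lambda(G)$ precisely when (D2) holds.

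\vspace{2mm}
This proves the formula for $\Lambda(G)$. Finally, let $n\geqs11$ with $n\notin\mathcal N$. If $n$ is even, then the only simple maximal subgroup of $\Sp_n$ is $A_1$. If $n$ is odd, then those of $\SO_n$ are $A_1$ and $\SO_{n-1}$, and the only one in $\SU_n$ is $\SO_n$. So these groups are deficient, and the last assertion of the theorem follows from Lemma \ref{l:thin}.

\subsection{Proof of Theorem \ref{t:np}}

Let $\Delta$ have $\nu$ vertices. By adding isolated vertices, we may assume that $\nu$ exceeds any given absolute constant. Put $L=\nu^9$.

By the prime number theorem for arithmetic progressions, we can label the vertices with distinct primes $u\equiv3\pmod4$ satisfying $\nu^2\leqs u\leqs1.1\nu^2$. Call a prime \emph{bad} if it divides a nonzero integer $2^ia\pm b$ with $1\leqs a,b\leqs36L^2$ and $0\leqs i\leqs2L$. There are $O(L^5)$ such integers, each with $O(L)$ prime divisors, so there are $O(L^6)$ bad primes. Hence we can choose a set $P$ of $L^4$ primes in $[L^7,2L^7]$, none of which is bad. For each edge $e=\{u,v\}$ and each $p\in P$, define
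\[
N(e,p)=(2p)^{u^2v^2}.
\]
These are distinct even integers, and we take them as $N_1,\ldots,N_t$. Since $\nu^8\leqs u^2v^2\leqs1.47\nu^8$ and $\nu$ is large, we have
\begin{equation}\label{e:size}
N_i\leqs2^L \quad\mbox{and}\quad N_i\leqs N_j^{3/2}\qquad\mbox{for all $i,j$.}
\end{equation}
All the primes involved are bounded by a polynomial in $\nu$ and can be found by exhaustive search, so the construction takes polynomial time.

Let $G=\prod_i\SO_{N_i}$. By Theorem \ref{t:depth}, we need to show that
\begin{equation}\label{e:vc}
\s(G)=t+1+\tau(\Delta).
\end{equation}

Let $u$ be an end of the edge $e=\{u,v\}$, let $p\in P$ and put $q=(2p)^{v^2}$. The group $B_u$ has $u^2$ positive roots, so by \eqref{e:weyl} its representation of highest weight $(q-1)\rho$ has degree $q^{u^2}=N(e,p)$. As $u\equiv3\pmod4$, all irreducible representations of the simply connected group $B_u$ are orthogonal (see \cite[Ch.\ VIII, Table 1]{Bou}). The weight $(q-1)\rho$ is not a multiple of $\omega_u$, so Proposition \ref{p:dyn} gives an arrow $\SO_{N(e,p)}\to B_u$. Also $B_u\to A_1$. So if $W$ is a vertex cover of $\Delta$, then
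\[
\Sigma(G)\cup\{A_1\}\cup\{B_u \,:\, u\in W\}
\]
is rooted. Therefore $\s(G)\leqs t+1+\tau(\Delta)$.

For the reverse inequality, let $X$ be a rooted set of size $\s(G)$ containing $\Sigma(G)$, and put $Y=X\setminus(\Sigma(G)\cup\{A_1\})$. By what we have just proved, $|Y|\leqs\nu$. By Proposition \ref{p:simple}(i), if $\SO_{N_i}\to H$, then either $H=\SO_{N_i-1}$ or $H$ has an irreducible representation of degree $N_i$. There is no arrow $\SO_{N_i}\to A_1$, since $\SO_{N_i}$ has depth $4$. An arrow $\SO_{N_i}\to\SO_{N_j}$ would force $N_i\geqs N_j(N_j-1)/2$, contrary to \eqref{e:size}. So each $\SO_{N_i}$ has an arrow to a member of $Y$.

Fix an edge $e=\{u,v\}$. If $H\in Y$ has rank greater than $3L$, then Lemma \ref{l:large} shows that there are only $O(L^3)$ primes $p\in P$ with $\SO_{N(e,p)}\to H$ (the possibility $H=\SO_{N(e,p)-1}$ accounts for at most one prime). The members of $Y$ of rank greater than $3L$ thus account for $O(\nu L^3)$ primes in total, which is fewer than $|P|=L^4$. So there exist $p\in P$ and $H\in Y$, of rank at most $3L$, such that $\SO_{N(e,p)}\to H$. This group $H$ is too small to be $\SO_{N(e,p)-1}$, so it has an irreducible representation of degree $N(e,p)$. Its Coxeter number satisfies $h\leqs6L$, so $h^2\leqs36L^2$ and $hN(e,p)\leqs2^{2L}$. As $p$ is not bad, Lemma \ref{l:small} shows that $d(H)$ divides $u^2v^2$. Moreover $d(H)>1$, because $H\ne A_1$. The least prime divisor of $d(H)$ is therefore $u$ or $v$.

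It follows that the least prime divisors of the numbers $d(H)$, for simple $H\in Y$, include an end of every edge. Hence $|Y|\geqs\tau(\Delta)$, and \eqref{e:vc} is proved. Deciding whether $\tau(\Delta)\leqs k$ is NP-complete \cite{Karp}, so the depth problem is NP-hard.

It remains to show that the problem lies in NP. As a certificate we take a smallest rooted set containing $\Sigma(G)$, together with an arrow from each of its members other than $A_1$. This set has at most $2m+2$ members. Each is reached by a path from $\Sigma(G)$, so its rank is at most the largest rank in the input. The only arrows that are not immediately checked from Proposition \ref{p:simple} and the definition of $\Gamma$ are those given by an irreducible representation of a group $H$, of degree $n$ say. For these we supply the nonzero coefficients of the highest weight. Let $L\geqs5$ be minimal with $n\leqs2^L$. If $H$ has rank at most $3L$, then \eqref{e:weyl} has $O(L^2)$ factors. Otherwise the weight has $O(L)$ nonzero coefficients and \eqref{e:weyl} cancels down to $O(L^3)$ factors, as in the proof of Lemma \ref{l:large}. In either case the degree can be verified in polynomial time. The type of invariant form, and membership of Dynkin's list of exceptions, can be read off from the highest weight. This completes the proof.

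\subsection{Proof of Theorem \ref{t:cx}}

For any connected linear algebraic group $G$ over $\C$, put
\[
\varphi(G)=c(G)+\kappa(\bar G)+\s_0(G)+\eta(G),
\]
where $\eta(G)=0$ if $G$ is solvable and $\eta(G)=1$ otherwise. We show that $\l(G)=\varphi(G)$. Recall that closed subgroups of $R$ are connected, and that Levi subgroups exist and are conjugate.

First we describe the maximal subgroups $M$ that do not contain $R$. Here $MR=G$, so a Levi subgroup of $M$ is a Levi subgroup of $G$, and we may take it to be $\bar G$. Then $M=R_0\bar G$, where $R_0=M\cap R$ is maximal among the proper $\bar G$-invariant closed subgroups of $R$. As $R$ is nilpotent, $R_0[R,R]\ne R$. So $[R,R]\leqs R_0$ and $R/R_0$ is an irreducible $\bar G$-module. Hence $c(M)=c(G)-1$ and $\varphi(M)=\varphi(G)-1$. Conversely, if $R\ne1$, then a maximal submodule of $R/[R,R]$ gives such a subgroup $M$.

To prove that $\l(G)\leqs\varphi(G)$, we first descend to $\bar G$ in $c(G)$ steps of this kind. If $\bar G$ is a torus, we finish in $z$ further steps. Otherwise we follow the construction in Section \ref{ss:depth}, using a rooted set of size $\s_0(G)$ that avoids $\U_6$. This uses only operations (a) and (b), arrows $S\to H$ with $H$ simple, and the final segment $A_1>T_1>1$. For such an arrow, $H(\C)$ is maximal among the proper connected reductive subgroups of $S(\C)$. It lies in no proper parabolic subgroup, since it would then lie properly in a Levi factor. By \cite{BT}, a maximal subgroup of $S(\C)$ is either reductive or parabolic, so $H(\C)$ is maximal in $S(\C)$. The final segment needs one extra step, through a Borel subgroup of $A_1$. The resulting chain has length $\varphi(G)$.

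For the lower bound, we show that $\varphi(M)\geqs\varphi(G)-1$ for every maximal subgroup $M$. We may assume that $M=RM_0$ with $M_0$ maximal in $\bar G$, in which case $c(M)\geqs c(G)+c(M_0)$. The claim is clear if $M_0$ arises from (a) or (b) in Lemma \ref{l:max}. So suppose that a simple factor $S$ is replaced by a maximal subgroup $K$.

If $K$ is reductive, then it is semisimple, since otherwise it would centralize a nontrivial torus and so lie properly in a proper parabolic subgroup. Thus $\eta(M)=1$, and $K$ is the complexification of a maximal subgroup of the compact form, other than $\U_6$. The proof of \eqref{e:key} then gives $\s_0(G)\leqs\s_0(M)+\kappa(K)$, as required.

If $K$ is parabolic, then $c(M)\geqs c(G)+1$. When $S=A_1$, the value of $\kappa$ is unchanged and $\s_0+\eta$ falls by at most $2$. When $S\ne A_1$, a Levi factor of $K$ is nonabelian and has a central torus. So $\kappa$ rises by at least $1$ and $\eta$ is unchanged, while $\s_0$ falls by at most $\delta(S)\leqs3$, by Lemma \ref{l:path}. In both cases $\varphi(M)\geqs\varphi(G)-1$, and the formula is proved.

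Finally, let $K$ be a nonabelian compact connected Lie group. Together with Theorem \ref{t:depth}, the formula gives
\[
\l(K(\C))-\l(K)=1+\s_0(K)-\s(K).
\]
In any rooted set we may replace $\U_6$ by $B_3$ and $G_2$, so $\s(K)\leqs\s_0(K)\leqs\s(K)+1$, and the difference is $1$ or $2$.

For $K=\SU_6\times\SU_7$, the relevant arrows are
\[
A_6\to B_3,\U_6;\qquad B_3\to G_2,A_3;\qquad A_5\to C_3,A_3,A_2;\qquad A_3\to C_2,
\]
and there are no others from these four vertices. So $\{A_6,\U_6,A_5,C_3,A_1\}$ is a smallest rooted set containing $\Sigma(K)$, and $\s(K)=5$. A rooted set that contains $\Sigma(K)$ and avoids $\U_6$ must contain $A_6$, $A_5$, $B_3$, $A_1$ and at least two further vertices, so $\s_0(K)=6$. Hence $\l(\SU_6\times\SU_7)=7$, while $\l(\SL_6(\C)\times\SL_7(\C))=9$.

\begin{thebibliography}{99}

\bibitem{BS} A. Borel and J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. \textbf{23} (1949), 200--221.

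\bibitem{BT} A. Borel and J. Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I}, Invent. Math. \textbf{12} (1971), 95--104.

\bibitem{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem{BLSfin} T.C. Burness, M.W. Liebeck and A. Shalev, \emph{The depth of a finite simple group}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2343--2358.

\bibitem{BLSalg} T.C. Burness, M.W. Liebeck and A. Shalev, \emph{The length and depth of algebraic groups}, Math. Z. \textbf{291} (2019), 741--760; arXiv:1712.08214.

\bibitem{BLS} T.C. Burness, M.W. Liebeck and A. Shalev, \emph{The length and depth of compact Lie groups}, Math. Z. \textbf{294} (2020), 1457--1476; arXiv:1805.09893.

\bibitem{CST} P.J. Cameron, R. Solomon and A. Turull, \emph{Chains of subgroups in symmetric groups}, J. Algebra \textbf{127} (1989), 340--352.

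\bibitem{Dyn1} E.B. Dynkin, \emph{Maximal subgroups of the classical groups}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 245--378.

\bibitem{Dyn2} E.B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 111--244.

\bibitem{GGS} D. Goldstein, R. Guralnick and R. Stong, \emph{A lower bound for the dimension of a highest weight module}, arXiv:1603.03076.

\bibitem{GLM} R. Guralnick, M. Larsen and C. Manack, \emph{Low degree representations of simple Lie groups}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1823--1834; arXiv:1003.3064.

\bibitem{Hum} J.E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Iw} K. Iwasawa, \emph{\"Uber die endlichen Gruppen und die Verb\"ande ihrer Untergruppen}, J. Fac. Sci. Imp. Univ. Tokyo Sect. I \textbf{4} (1941), 171--199.

\bibitem{Karp} R.M. Karp, \emph{Reducibility among combinatorial problems}, in Complexity of computer computations, Plenum, 1972, 85--103.

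\bibitem{LL} M. Larsen and A. Lubotzky, \emph{Representation growth of linear groups}, J. Eur. Math. Soc. \textbf{10} (2008), 351--390.

\bibitem{Lub} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.

\bibitem{Ser} D. Sercombe, \emph{The length and depth of real algebraic groups}, J. Lie Theory \textbf{30} (2020), 627--652.

\bibitem{Tow} D.A. Towers, \emph{On the lengths of certain chains of subalgebras in Lie algebras}, arXiv:1112.2296.

\end{thebibliography}

\end{document}
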